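# An explicit formula for the canonical orientations of $G_2$-instanton moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce and Upmeier proved that a flag structure on a closed spin 7-manifold canonically orients the adjoint Dirac operator of every $\mathrm{SU}(m)$- or $\mathrm U(m)$-bundle. We give a short proof by writing the orientation down. A classifying map into the 7-skeleton $\Sigma^2\mathbb{CP}^2$ of $B\mathrm{SU}(m)$ gives both a stable complex structure on the adjoint bundle and a flagged 3-submanifold. The canonical orientation is the complex orientation times the value of the flag structure on that submanifold.

## 1. Introduction

**Previous results.** Walpuski [W, Prop. 6.3] proved that moduli spaces of $G_2$-instantons with gauge group $\mathrm{SU}(m)$ are orientable. Joyce [J, Conj. 8.3] conjectured that flag structures orient them canonically. Joyce and Upmeier proved this in [JU1, Thm. 1.2], which is restated in full as Theorem 1 below. I know of two constructions of such orientations.

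* In [JU1] the bundle is trivialized off a 3-manifold, transplanted to $S^7$, and oriented there. The work lies in four independence proofs. They use an isotopy theorem for embeddings in $S^7$, Wall's embedding theorem for 4-manifolds, index and flag calculations on mapping tori of diffeomorphisms, and a surgery-by-surgery analysis of a bordism of degeneracy loci.
* The monograph [JU2] gives a second construction, which covers more gauge groups. It rests on the bordism invariance of orientation torsors [U2], on bordism categories, and on computations of spin bordism groups of classifying spaces. Karpov's recent extension to non-compact 8-manifolds [K] also uses those computations.

**What is new.** We prove the whole theorem from one formula:
$$o^F(E)=F(Y_f,s_f)\,\omega_f .$$
Here $f:X\to\Sigma^2\mathbb{CP}^2$ classifies $E$, $\omega_f$ is a complex orientation, and $Y_f=f^{-1}(\mathbb{CP}^1)$ is flagged by a suspension coordinate. Only independence of $f$ has to be checked. When $f$ changes, both factors change by the parity of the same relative Chern number $c_2^2$.

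The formula is local, so the excision axiom follows directly. None of the tools listed in the two items above is needed, and orientability is a consequence rather than an input. No result of [JU1] or [JU2] is used. The analytic inputs are the index formula on $X\times S^1$ and the excision isomorphism of [U1], which occurs in the statement of the theorem.

**Borrowed ideas.** The use of complex orientations and excision in gauge theory goes back to Donaldson [D]. Identity (2) below is a bundle-level form of the index calculation in [W, Prop. 6.3] and [JU1, Prop. 2.19]. A link between flag structures and self-intersections appears in [JU1, Prop. 3.6]. The elementary Lemma 6 is the first step of [JU1]. We reprove it and use it only for uniqueness and direct sums.

## 2. Definitions and statement

Throughout, $X$ and $X^\pm$ are closed spin 7-manifolds, and $I=[0,1]$. Coefficients are integral, except in Chern characters.

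### Flag structures

A *flagged submanifold* $(Y,s)$ of an oriented 7-manifold $U$ is a closed oriented 3-submanifold with a nowhere zero normal field. A *flag structure* [J, §3.1] assigns a sign $F(Y,s)$ to each one. We need only the following two facts. The first is contained in the definition, and the second is [J, Prop. 3.6].

**(F1)** $F(\emptyset)=1$. Suppose $Y_0,Y_1$ are disjoint, $C$ is a 4-chain with $\partial C=Y_1-Y_0$, and $Y_i'$ is a small push-off of $Y_i$ along $s_i$. Then
$$F(Y_1,s_1)=(-1)^{(Y_1'-Y_0')\bullet C}\,F(Y_0,s_0).$$

**(F2)** Flag structures on $U$ exist and form a torsor over $\mathrm{Hom}(H_3(U),\{\pm1\})$. The ratio of two is given by $(F/F')[Y]=F(Y,s)F'(Y,s)$.

### Orientation torsors

For a real vector bundle $V\to X$ of rank $r$, let $D_V$ be the twisted real Dirac operator. Let $O(V)$ be the two-element set of orientations of
$$\det D_V\otimes(\det D_{\underline{\mathbb R}^r})^* .$$
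It is independent of metrics and connections, and forms a double cover in families. A bundle isomorphism $\theta$ induces a bijection $O(\theta)$ that depends only on its homotopy class. We therefore allow continuous isomorphisms, smoothing them when necessary.

The operators $D_V$ are self-adjoint, so they have index zero. This removes all signs from the following standard facts; see [U1, Thm. 2.8] and [JTU, §2.2].

**(O1) Sums.** There is a natural, associative and commutative product $O(V)\otimes O(V')\cong O(V\oplus V')$, written $a\cdot b$. We have $O(\underline{\mathbb R}^r)=\{\pm1\}$ and $1\cdot1=1$. Constant automorphisms of $\underline{\mathbb R}^r$ act trivially.

**(O2) Complex orientations.** If $V$ is complex, then so are the kernels and cokernels, which gives an element $c(V)\in O(V)$. It is multiplicative under sums, and satisfies $c(\underline{\mathbb C}^r)=1$ and $c(\bar V)=c(V)$.

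An *excision datum* $e=(\phi,\Phi,\rho^+,\rho^-)$ from $V^+\to X^+$ to $V^-\to X^-$ consists of:

* a spin diffeomorphism $\phi:U^+\to U^-$ between open sets $U^\pm\subset X^\pm$;
* an isomorphism $\Phi:V^+|_{U^+}\to V^-|_{U^-}$ covering $\phi$;
* frames $\rho^\pm$ of $V^\pm$, defined outside compact subsets of $U^\pm$, which correspond under $\Phi$ outside a compact subset of $U^+$.

**(O3) Excision** [U1, Thm. 2.10]. Such a datum induces a bijection $O(e):O(V^+)\to O(V^-)$. It is natural under isomorphisms of the bundles $V^\pm$, commutes with sums, and is unchanged by enlarging the compact sets. It sends $1$ to $1$ for the trivial datum, which has product bundles, standard frames and $\Phi=\phi\times\mathrm{id}$.

If the datum is complex linear, then $O(e)c(V^+)=c(V^-)$. Indeed, $O(e)$ is defined in [U1, §2.3] by deforming symbols, using the frames and a real cut-off function, until they are supported in $U^\pm$. One then identifies the kernels and cokernels of operators with these symbols. For complex data all the symbols are complex linear, and the operators can be chosen so too. We count this fact as part of (O3).

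**(O4) Index formula.** For a real bundle $\mathbb V\to X\times S^1$, the double cover $t\mapsto O(\mathbb V|_{X\times t})$ has monodromy $(-1)^k$, where
$$k=\int_{X\times S^1}\hat A(TX)\,\mathrm{ch}(\mathbb V\otimes\mathbb C).$$
This holds because the monodromy is the parity of the spectral flow, and the spectral flow is the index of the twisted Dirac operator on $X\times S^1$ [APS, §7].

For an $\mathrm{SU}(m)$- or $\mathrm U(m)$-bundle $E$, put $\mathrm{Or}_E=O(\mathrm{Ad}\,E)$. Excision data for such bundles are required to respect the structure group, and they induce bijections $\mathrm{Or}(e)$. For special unitary bundles,
$$\mathrm{Ad}(E_1\oplus E_2)\cong\mathrm{Ad}\,E_1\oplus\mathrm{Ad}\,E_2\oplus\underline{\mathbb R}\oplus\mathrm{Hom}(E_1,E_2).$$
For unitary bundles the summand $\underline{\mathbb R}$ is absent. The direct sum isomorphism $\mathrm{Or}_{E_1}\otimes\mathrm{Or}_{E_2}\cong\mathrm{Or}_{E_1\oplus E_2}$ of [JTU, Ex. 2.11] is
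$$a*b=a\cdot b\cdot1\cdot c(\mathrm{Hom}(E_1,E_2)).$$

By (O1)–(O3), this product is natural, commutes with excision, and has $1*1=1$. It is also associative and commutative. Indeed, reordering or rebracketing changes the splitting only by a constant automorphism of the trivial summands and by conjugating complex ones.

### The theorem

**Theorem 1** (Joyce–Upmeier). *There is a unique way to assign an element $o^F(E)\in\mathrm{Or}_E$ to each closed spin 7-manifold $X$, flag structure $F$ on $X$, and $\mathrm{SU}(m)$-bundle $E\to X$, such that:*

**(a)** *(Normalization.)* $o^F(\underline{\mathbb C}^m)=1$.

**(b)** *(Stabilization.)* $o^F(E\oplus\underline{\mathbb C})=o^F(E)*1$.

**(c)** *(Excision.) Let $e$ be an excision datum from $E^+$ to $E^-$, and let $F^\pm$ be flag structures on $X^\pm$. Then*
$$\mathrm{Or}(e)\,o^{F^+}(E^+)=\big(F^+|_{U^+}/\phi^*(F^-|_{U^-})\big)(\alpha)\;o^{F^-}(E^-),$$
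*where $\alpha\in H_3(U^+)$ is Poincaré dual to $c_2(E^+|_{U^+},\rho^+)\in H^4_{\rm cpt}(U^+)$.*

*These orientations also satisfy:*

**(i)** *(Direct sums.)* $o^F(E_1\oplus E_2)=o^F(E_1)*o^F(E_2)$.

**(ii)** *(Families.) For $P$ compact Hausdorff and an $\mathrm{SU}(m)$-bundle $E\to X\times P$, the section $p\mapsto o^F(E|_{X\times p})$ is continuous.*

*For a $\mathrm U(m)$-bundle $E$, let $\tilde E=E\oplus\Lambda^mE^*$. The canonical isomorphism $\mathrm{Or}_E\cong\mathrm{Or}_{\tilde E}$ then defines $o^F(E)$. These orientations satisfy* (a)–(c) *and* (ii), *with $\alpha$ dual to the relative class $c_2(\tilde E)=c_2(E)-c_1(E)^2$. They need not satisfy* (i).

Until §5.3, bundles are special unitary of rank $m\ge4$ unless stated otherwise, and $G=\mathrm{SU}(m)$.

## 3. The formula

Let $B=S^2\wedge\mathbb{CP}^2$. This is the Thom space of $\underline{\mathbb C}\oplus\mathcal O(1)\to\mathbb{CP}^1$, so it is a manifold away from its base point $\infty$. It has one cell in each of the dimensions $0,4,6$. Its cohomology has basis $1,tx,tx^2$, where $t\in H^2(S^2)$ and $x\in H^2(\mathbb{CP}^2)$ are the standard generators. The Thom class is $tx$.

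For a point or closed disc $K\subset\mathbb C$, put $S_K=K\times\mathbb{CP}^1\subset B$, where $\mathbb{CP}^1$ is the zero section of $\mathcal O(1)$. Scaling the fibres away from the centre of $K$ shows that
$$B\setminus S_K\ \text{ is contractible.}\tag{1}$$

For any $G$-bundle $E$, consider the two real bundles of rank $2m^2$
$$V(E)=\mathrm{Ad}\,E\oplus\underline{\mathbb R}^{m^2+1},\qquad V'(E)=E^{\oplus m}.$$
In complex K-theory we have $\mathrm{Ad}\,E\otimes\mathbb C=E\bar E-1$. Therefore
$$\big(V(E)-V'(E)\big)\otimes_{\mathbb R}\mathbb C=(E-m)(\bar E-m).\tag{2}$$
The Chern character of (2) is $c_2(E)^2$ plus terms of degree greater than 8.

**Lemma 2.** *There is a $G$-bundle $\mathcal E\to B$ with $c_2(\mathcal E)=tx$ whose classifying map $B\to BG$ is 7-connected. There is an isomorphism of real bundles $\theta:V(\mathcal E)\to V'(\mathcal E)$.*

*Proof.* The product of the Bott class of $S^2$ with $1-\mathcal O(1)\in\tilde K(\mathbb{CP}^2)$ has Chern character $-tx-\frac12tx^2$. Since $\dim B=6$ and $H^2(B)=0$, this class equals $\mathcal E-m$ for some $G$-bundle $\mathcal E$. Then $c_2(\mathcal E)=tx$ and $c_3(\mathcal E)=-tx^2$.

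Since $H^*(BG)=\mathbb Z[c_2,\dots,c_m]$, the classifying map is an isomorphism on cohomology in degrees at most 7. Both spaces are simply connected and have free homology. So the map is 7-connected by the relative Hurewicz theorem.

As $\widetilde{KO}(S^6)=0$, the group $\widetilde{KO}(B)$ injects into $\widetilde{KO}(S^4)=\mathbb Z$. The latter is detected by the Chern character in degree 4. By (2), $V(\mathcal E)$ and $V'(\mathcal E)$ are therefore stably isomorphic. Their rank exceeds $\dim B$, so they are isomorphic. ∎

Fix $\mathcal E$ and $\theta$ once and for all, together with an identification $\mathcal E_\infty=\mathbb C^m$ and a basis of $\mathfrak{su}(m)$. After a reflection of the trivial summand if necessary, and a homotopy, we may assume that $\theta_\infty$ is the identity of $\mathbb R^{2m^2}$. Using a mapping cylinder, regard $B$ as a subcomplex of $BG$ and $\mathcal E$ as the restriction of the universal bundle.

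A **presentation** of $E\to X$ is a $G$-bundle map $f:E\to\mathcal E$ whose base map, also written $f:X\to B$, is smooth near $f^{-1}(S_0)$ and transverse to $S_0$.

Presentations exist, because $(BG,B)$ is 7-connected and $\dim X=7$. For the same reason they exist in relative form. If $\rho$ is a frame of $E$ over a compact codimension-zero submanifold $A\subset X$, we can take $f=\rho^{-1}:E|_A\to\mathcal E_\infty$ over $A$.

A presentation determines two things.

* **A flagged submanifold.** The 3-manifold $Y_f=f^{-1}(S_0)$ has normal bundle $f^*(\underline{\mathbb C}\oplus\mathcal O(1))$. So it is oriented, and it has the normal field $s_f=(1,0)$.
* **An orientation.** Pulling back $\theta$ gives $\theta_f:V(E)\to V'(E)$, a stable complex structure on $\mathrm{Ad}\,E$. Define $\omega_f\in\mathrm{Or}_E$ by $O(\theta_f)(\omega_f\cdot1)=c(E^{\oplus m})$.

We define
$$\boxed{\,o^F(E)=F(Y_f,s_f)\,\omega_f\,}\tag{3}$$

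## 4. Independence of the presentation

Let $f_0,f_1$ be presentations of $E$, and write $Y_i,s_i,\theta_i,\omega_i$ for the associated data. Put $W=X\times I$. By universality, $f_0$ and $f_1$ extend to a bundle map from $E\times I$ to the universal bundle. It covers a map
$$h:(W,\partial W)\to(BG,B).$$
Since $\dim B=6$, the class $c_2^2$ has a unique lift $\kappa\in H^8(BG,B)$, both integrally and rationally. Put
$$n=\langle h^*\kappa,[W,\partial W]\rangle\in\mathbb Z .$$

**Lemma 3.** $\omega_1=(-1)^n\omega_0$.

*Proof.* The universal bundles $V,V'$ on $BG$, with the isomorphism $\theta$ over $B$, define a difference class $\xi\in KO(BG,B)$. (One may work on a large finite skeleton of $BG$.) The groups $H^j(BG,B)$ vanish for $j<8$, so (2) gives
$$\mathrm{ch}(\xi\otimes\mathbb C)=\kappa+\text{terms of higher degree}.$$

Glue $V(E)\times I$ to $V'(E)\times I$, using $\theta_0$ at one end and $\theta_1$ at the other. This gives a bundle $\mathbb V$ on $W\cup_{\partial W}W=X\times S^1$. Its orientation cover has monodromy $O(\theta_1)^{-1}O(\theta_0)$, which is multiplication by the sign $\omega_1/\omega_0$.

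By the definition of a difference class, $\mathbb V-V'(E)\times S^1$ is the extension by zero of $h^*\xi$. The bundle $V'(E)\times S^1$ is pulled back from $X$, so it contributes nothing to the integral in (O4). Hence, up to the choice of orientation,
$$k=\int_W\hat A(TX)\,h^*\mathrm{ch}(\xi\otimes\mathbb C)=n.\qquad∎$$

**Lemma 4.** *If $Y_0\cap Y_1=\emptyset$, then $F(Y_1,s_1)=(-1)^nF(Y_0,s_0)$.*

*Proof.* We compute $n$ as an intersection number. Write $Y_i^K=f_i^{-1}(S_K)$, and let $\Delta=\{|z|\le\epsilon\}$. For small $\epsilon>0$, transversality gives disjoint products $Y_i^\Delta\cong Y_i\times\Delta$, in which $Y_i^z=Y_i\times\{z\}$. In particular, $Y_i^\epsilon$ is a push-off of $Y_i$ along $s_i$.

Let $K$ be $0$, $\epsilon$ or $\Delta$. By (1), $c_2$ has a unique lift $u_K\in H^4(BG,B\setminus S_K)$. The open sets $B\setminus S_0$ and $B\setminus S_\epsilon$ cover $B$. So $u_0\cup u_\epsilon$ lies in $H^8(BG,B)$, and by uniqueness it equals $\kappa$.

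Put $T_K=(Y_0^K\times0)\cup(Y_1^K\times1)\subset\partial W$. Lefschetz duality and projection to $X$ give
$$h^*u_K\in H^4(W,\partial W\setminus T_K)\cong H_4(W,T_K)\cong H_4(X,Y_0^K\cup Y_1^K).$$
The class $u_0$ restricts to the Thom class of $S_0$ in $B$. Hence $h^*u_0$ corresponds, up to sign, to a 4-chain $C$ in $X$ with $\partial C=Y_1-Y_0$.

From now on work modulo 2. Both $u_0$ and $u_\epsilon$ restrict to $u_\Delta$, and the inclusions $Y_i^\epsilon\subset Y_i^\Delta$ are homotopy equivalences. So $h^*u_\epsilon$ corresponds to $C$ with two strips attached:
$$C'=C+Y_0\times[0,\epsilon]+Y_1\times[0,\epsilon].$$
The duals of $h^*u_0$ and $h^*u_\epsilon$ in $W$ are therefore represented by the relative cycles
$$Z=Y_0\times[0,\tfrac13]+C\times\{\tfrac13\}+Y_1\times[\tfrac13,1],$$
$$Z'=Y_0^\epsilon\times[0,\tfrac23]+C'\times\{\tfrac23\}+Y_1^\epsilon\times[\tfrac23,1],$$
since these project to $C$ and $C'$. They can meet only at heights $\frac13$ and $\frac23$, so
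$$n\equiv Z\bullet Z'\equiv Y_0^\epsilon\bullet C+Y_1\bullet C' .$$

Finally,
$$Y_1\bullet C'\equiv Y_1^{-\epsilon}\bullet C'\equiv Y_1^{-\epsilon}\bullet C\equiv Y_1^{\epsilon}\bullet C .$$
For the first step, move $Y_1^z$ along $z\in[-\epsilon,0]$, which avoids $\partial C'$. For the second, note that $Y_1^{-\epsilon}$ misses the strips. For the third, move $Y_1^z$ along $|z|=\epsilon$, which avoids $\partial C$.

Thus $n\equiv(Y_1^\epsilon-Y_0^\epsilon)\bullet C$, and (F1) gives the claim. ∎

**Proposition 5.** *The orientation* (3) *is independent of $f$.*

*Proof.* If $Y_0\cap Y_1=\emptyset$, combine Lemmas 3 and 4. In general, since $3+3<7$, there is a diffeomorphism $g$ of $X$, isotopic to the identity, with $g^{-1}(Y_0)$ disjoint from $Y_0\cup Y_1$. By homotopy lifting, $f_0\circ g$ is the base map of a third presentation of $E$. Compare both $f_0$ and $f_1$ with it. ∎

## 5. Proof of Theorem 1

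### 5.1 Normalization, families and excision

**(a)** The constant presentation of $\underline{\mathbb C}^m$ has $Y_f=\emptyset$ and $\theta_f=\mathrm{id}$. So (3) equals $1$.

**(ii)** Bundle isomorphisms carry presentations to presentations, so they preserve $o^F$ by Proposition 5. (For automorphisms, this is Walpuski's orientability theorem.) Since $X$ is compact, a family of bundles over $P$ is locally isomorphic to a constant family. In such a local trivialization the section $o^F$ is constant.

**(c)** Choose a compact codimension-zero submanifold $M\subset U^+$ so large that $\rho^+$ and $\rho^-$ are defined, and correspond under $\Phi$, off the interiors of $M$ and $\phi(M)$. Choose a presentation $f^+$ of $E^+$ that equals $(\rho^+)^{-1}$ off the interior of $M$. Define a presentation of $E^-$ by
$$f^-=f^+\circ\Phi^{-1}\ \text{ over }U^-,\qquad f^-=(\rho^-)^{-1}\ \text{ over }X^-\setminus\phi(M).$$

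The datum $e$ induces a datum from $V(E^+)$ to $V(E^-)$ that is trivial on the summand $\underline{\mathbb R}^{m^2+1}$. It also induces a complex linear datum from $V'(E^+)$ to $V'(E^-)$. The isomorphisms $\theta_{f^\pm}$ identify these two data, because $f^-\circ\Phi=f^+$ and $\theta_\infty=\mathrm{id}$. So (O3) gives
$$\mathrm{Or}(e)\,\omega_{f^+}=\omega_{f^-}.$$

Next, $\phi$ carries $(Y_{f^+},s_{f^+})$ to $(Y_{f^-},s_{f^-})$. Also $[Y_{f^+}]=\alpha$ in $H_3(U^+)$, because $c_2(\mathcal E)$ is the Thom class. By (F2), the two flag factors in (3) differ by $(F^+/\phi^*F^-)(\alpha)$. This proves (c).

### 5.2 Uniqueness and direct sums

**Lemma 6.** *Let $E_1,E_2\to X$ be special unitary bundles of ranks $m_1,m_2\ge4$. There are excision data $e_j$ from $E_j$ to $\underline{\mathbb C}^{m_j}\to S^7$, for $j=1,2$, with the same underlying map $\phi$.*

*Proof.* Choose presentations of $E_1,E_2$ whose 3-manifolds are disjoint, moving one by an isotopy as in Proposition 5. Let $Y$ be their union. By (1), both bundles have frames on $X\setminus Y$.

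Embed $Y$ in $S^7$ by Whitney's theorem, and choose a spin structure on $Y$. Its normal bundles in $X$ and in $S^7$ become $\mathrm{Spin}(4)$-bundles. These are trivial, because $\mathrm{Spin}(4)$ is 2-connected. So there is a spin diffeomorphism $\phi$ between tubular neighbourhoods of $Y$ in $X$ and in $S^7$.

Transport $E_j$ by $\phi$, and extend it over $S^7$ using its frame. The resulting bundle is trivial, since $\pi_6(\mathrm{SU}(m_j))=0$. ∎

Let $\chi=F/\phi^*F_{S^7}$, where $F_{S^7}$ is the unique flag structure on $S^7$. Let $\alpha_j$ be the class $\alpha$ for the datum $e_j$. By (a) and (c),
$$\mathrm{Or}(e_j)\,o^F(E_j)=\chi(\alpha_j)\in\{\pm1\}.\tag{4}$$
Thus (a) and (c) determine $o^F$ in every rank $m\ge4$. In particular, (3) does not depend on the choices fixed after Lemma 2.

The relative class $c_2$ is additive for special unitary bundles. Applying (a) and (c) to $e_1\oplus e_2$, and then using (4), we get
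$$\mathrm{Or}(e_1\oplus e_2)\,o^F(E_1\oplus E_2)=\chi(\alpha_1+\alpha_2)=\mathrm{Or}(e_1\oplus e_2)\big(o^F(E_1)*o^F(E_2)\big).$$
This proves (i) for $m_1,m_2\ge4$. The same calculation proves (b) for $m\ge4$: take $E_2=\underline{\mathbb C}$, with the trivial datum and the orientation $1$.

### 5.3 Small ranks

For $m\le3$, axiom (b) forces us to define $o^F(E)$ by
$$o^F(E)*1=o^F(E\oplus\underline{\mathbb C}^4).\tag{5}$$
This proves uniqueness in all ranks. By §5.2, equation (5) also holds for $m\ge4$.

The map $a\mapsto a*1$ preserves $1$, is continuous in families, and commutes with excision. Adding a trivial summand does not change $\alpha$. So (a), (c) and (ii) hold in all ranks.

For (i), apply the case already proved to $E_1\oplus\underline{\mathbb C}^4$ and $E_2\oplus\underline{\mathbb C}^4$. Reorder the summands, using associativity and commutativity of $*$; the permutation has determinant one. Then cancel the trivial summands by (5). Axiom (b) follows from (i) and (a).

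### 5.4 Unitary bundles

For a $\mathrm U(m)$-bundle $E$ we have
$$\mathrm{Ad}\,\tilde E\cong\mathrm{Ad}\,E\oplus\mathrm{Hom}(\Lambda^mE^*,E).$$
The canonical isomorphism $\mu:\mathrm{Or}_E\to\mathrm{Or}_{\tilde E}$ of [JTU, Ex. 2.13] multiplies by the complex orientation of the second summand. Put $o^F(E)=\mu^{-1}o^F(\tilde E)$.

By (O1)–(O3), $\mu$ preserves $1$, is continuous in families, and commutes with excision. So (a), (c) and (ii) for $E$ follow from the same statements for $\tilde E$.

For (b), identify $\widetilde{E\oplus\underline{\mathbb C}}$ with $\tilde E\oplus\underline{\mathbb C}$ by swapping the last two summands with a sign. There are two maps $\mathrm{Or}_E\to\mathrm{Or}_{\tilde E\oplus\underline{\mathbb C}}$, given by stabilizing before or after applying $\mu$. Each comes from a splitting of $\mathrm{Ad}(\tilde E\oplus\underline{\mathbb C})$ into the trace-free part of $\mathrm{Ad}\,E$, a summand $\underline{\mathbb R}^2$, and three complex off-diagonal blocks. The two splittings differ only by a constant automorphism of $\underline{\mathbb R}^2$ and by complex linear or antilinear isomorphisms of the blocks. By (O1) and (O2) the two maps agree. So (b) for $E$ follows from (b) for $\tilde E$.

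Finally, (i) can fail, as observed in [JU1, Rem. 1.3]. Take $X=\mathbb{CP}^3\times S^1$, and let $L$ be the pullback of $\mathcal O(1)$. Since $H_3(X)=\mathbb Z$, there are two flag structures. The class $c_2(\widetilde{L\oplus L})=-3c_1(L)^2$ is an odd multiple of a generator of $H^4(X)$. By (c) for the identity datum, changing the flag structure reverses $o^F(L\oplus L)$. It leaves $o^F(L)*o^F(L)$ unchanged. So (i) fails for one of the two flag structures.

This completes the proof of Theorem 1. ∎
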